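\documentclass[12pt]{article}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[lmargin=2.5cm,rmargin=2.5cm,bottom=3cm,top=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Learning Intersections of Halfspaces under Log-Concave Distributions via Anchored Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of learning an intersection of $k$ halfspaces in $\R^d$, to error $\eps$, under an unknown log-concave distribution. For Gaussian examples, time $\poly(d)\,(k/\eps)^{O(k)}$ has been known to suffice since 2010. For log-concave examples, the exponent of $d$ in the known bounds grows with $k$. We adapt the anchored linear programs of phase retrieval to this problem. When the halfspaces pass through the mean, our algorithm attains the Gaussian running time for every log-concave distribution, using a number of examples linear in $d$. The proof uses a random hyperplane tessellation to bound the value of the program, and reads the relevant subspace from its dual solution. We also show that the condition on the mean cannot be removed: with arbitrary offsets, no statistical query algorithm has complexity $C(k,\eps)\poly(d)$.
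\end{abstract}

\section{Introduction}

A single halfspace can be learned under any distribution by linear programming. Intersections of halfspaces are much harder. Under cryptographic assumptions, no efficient algorithm handles all distributions once the number of halfspaces is unbounded \cite{KS,DV}. Starting with Baum \cite{Baum} and Blum and Kannan \cite{BK}, a long line of work has therefore restricted the distribution. Two results of Vempala from 2010 frame the present paper. For $k$ halfspaces through the mean of a log-concave distribution on $\R^d$, he obtained running time $(dk/\eps)^{O(k)}$ \cite{VemJACM}. For Gaussian distributions, he obtained $\poly(d)\,(k/\eps)^{O(k)}$, in which the exponent of $d$ is a universal constant \cite{VemPCA}. The second algorithm relies on a property of Gaussians: conditioning on a convex set lowers the variance in the relevant directions and leaves all other directions untouched. This leaves the question of whether the second running time is possible under the first hypothesis. We show that it is.

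Formally, let $\mu$ be an unknown probability measure on $\R^d$ with a log-concave density and mean zero. Let $K$ be an unknown closed convex cone. We say that $K$ has \emph{rank} at most $\ell$ if membership in $K$ depends only on the projection onto some unknown subspace $U$ of dimension $\ell$. An intersection of $k$ halfspaces through the origin has rank at most $k$. We observe independent examples $x_i\sim\mu$, each labeled positive if $x_i\in K$ and negative otherwise. We seek a set $H$ for which the error $\mu(H\triangle K)$ is small.

Our starting point is the analysis of SparsePhaseMax by Hand and Voroninski \cite{HV}. They observed that the inequality constraints of a phase retrieval program reduce to sign conditions, which a hyperplane tessellation theorem can control, and that an anchor vector then selects the solution. Here the sign conditions come directly from the labels, because every inward normal $w$ of $K$ satisfies $\ip{w}{x_i}\ge0$ at every positive example. Let $I$ index the positive examples among $x_1,\dots,x_m$, and let the anchor $\phi$ be an average of positive examples. For a parameter $\eta>0$, we consider the linear program
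\begin{equation}\label{primal}
\begin{array}{ll}
\max & b-\dfrac{1}{\eta m}\displaystyle\sum_{i\in I}e_i\\[1.1em]
\text{s.t.} & \ip{w}{\phi}=1,\qquad \ip{w}{x_i}\ge b-e_i,\quad e_i\ge0,\quad i\in I,
\end{array}
\end{equation}
over $w\in\R^d$, $b\in\R$ and the slack variables $e_i$. Its dual is
\begin{equation}\label{dual}
\min\ \tau\qquad\text{s.t.}\qquad \sum_{i\in I}q_ix_i=\tau\phi,\qquad \sum_{i\in I}q_i=1,\qquad 0\le q_i\le\frac1{\eta m}.
\end{equation}
We prove that the common value of these programs is close to zero. The weights $q_i$ then place the mean of the positive examples near the apex of $K$. Since $\ip{w}{x_i}$ is nonnegative, a small mean forces it to be small on most of the weight, for all normals $w$ at once. The normals are thus close to the bottom eigenspace of $\sum_iq_ix_ix_i^T$, and this eigenspace has dimension $O(\ell)$.

We work with real numbers, and we count linear programming and eigendecomposition as polynomial-time operations. Constants in $O(\cdot)$ and exponents in $\poly(\cdot)$ are universal. We obtain the following.

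\begin{theorem}\label{thm:main}
Let $\mu$ be a log-concave distribution on $\R^d$ with mean zero, and let $K$ be a closed convex cone of rank at most $\ell$. There is an algorithm that, given $\ell\ge1$ and $0<\eps\le1/2$, uses
\[
d\,(\ell/\eps)^{O(\ell)}\ \text{ examples}\qquad\text{and}\qquad \poly(d)\,(\ell/\eps)^{O(\ell)}\ \text{ time},
\]
and returns an intersection $H$ of $(\ell/\eps)^{O(\ell)}$ halfspaces. With probability at least $1-\eps$, it holds that $\mu(H\triangle K)\le\eps$.
\end{theorem}

The number of facets of $K$ plays no role in this theorem. When that number is finite, the hypothesis can be made short.

\begin{corollary}\label{cor:half}
Suppose in addition that $K$ is an intersection of $k$ halfspaces through the origin, with $k$ given. Then $H$ can be taken to be an intersection of $O(k\log(1/\eps))$ halfspaces, using $(d+k)(\ell/\eps)^{O(\ell)}$ examples and $\poly(d,k)\,(\ell/\eps)^{O(\ell)}$ time.
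\end{corollary}

The theorem also applies to real-valued measurements. The next statement covers real phase retrieval, maxima of linear functions, and nonnegative sums of ReLUs without biases.

\begin{corollary}\label{cor:sublinear}
Let $\mu$ be isotropic and log-concave. Let $f:\R^d\to\R$ be convex, positively homogeneous and $1$-Lipschitz, and suppose that it depends only on the projection onto a subspace of dimension $\ell$. From $d(\ell/\eps)^{O(\ell)}$ pairs $(x_i,f(x_i))$ and in time $\poly(d)(\ell/\eps)^{O(\ell)}$, one can compute $\hat f$ such that $\E_\mu|\hat f-f|\le\eps$ with probability at least $1-\eps$.
\end{corollary}

The Gaussian algorithm of \cite{VemPCA} allows halfspaces that miss the mean. Our last result shows that this feature does not extend to log-concave distributions. A \emph{statistical query} algorithm \cite{Kearns} accesses the data by choosing functions $\psi(x,y)\in[-1,1]$ of an example and its label, and receiving $\E\psi$ up to a specified tolerance.

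\begin{theorem}\label{thm:lower}
For every integer $A\ge1$ there are $k$ and $\eps>0$ such that the following holds for all large $d$. Consider a statistical query algorithm that makes at most $\exp(d^{1/3})$ queries, each of tolerance at least $d^{-A}$. Then there are an isotropic log-concave distribution on $\R^d$, an intersection of $k$ affine halfspaces, and valid answers to the queries, for which the algorithm has error greater than $\eps$ with probability at least $1/2$.
\end{theorem}

In summary, the Gaussian running time holds for all log-concave distributions when the halfspaces pass through the mean, and it is out of reach of statistical queries when they need not.

\section{Comparison to prior work}

Baum \cite{Baum} learned two halfspaces through the origin under symmetric distributions. Klivans, Long and Tang \cite{KLT} proved that his algorithm also succeeds under mean-zero log-concave distributions. Blum and Kannan \cite{BK} handled any constant number of halfspaces under the uniform distribution on a ball. The closest work to ours is \cite{VemJACM}, which has exactly the hypotheses of Corollary~\ref{cor:half} and also returns $O(k\log(1/\eps))$ halfspaces. Its time and sample complexity are $(dk\ell/\eps)^{O(\ell)}$. Corollary~\ref{cor:half} replaces $d^{O(\ell)}$ by a fixed polynomial in the running time, and by $d$ in the sample size. For constant $\eps$ and $k\le\poly(d)$, the range of ranks that can be learned in polynomial time grows from $O(1)$ to $O(\log d/\log\log d)$.

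Polynomial approximation gives a different family of algorithms, which tolerate label noise and offsets. They run in time $d^{O(\log k/\eps^2)}$ under Gaussians \cite{KOS} and $d^{C(k,\eps)}$ under log-concave distributions \cite{KKM}. Theorem~\ref{thm:lower} shows that an exponent depending on $(k,\eps)$ is unavoidable for statistical queries in the latter setting, even without noise. For recent progress under a margin assumption, see \cite{PV26}. For the functions in Corollary~\ref{cor:sublinear}, there are algorithms with a fixed exponent of $d$ under Gaussian inputs \cite{Ghosh,DKKZ,CKM}. For some subclasses there are now also algorithms that are polynomial in the number of linear pieces or units \cite{Zhou,DDWZ}, which ours is not. To our knowledge, a fixed exponent of $d$ had not been obtained for these classes under general log-concave inputs.

Several ingredients of our method are borrowed. Anchored programs for phase retrieval were introduced in \cite{BR,GS}, and slack variables were added to them in \cite{HVrobust}. The reduction of such a program to a tessellation is from \cite{HV}, which used a theorem of Plan and Vershynin \cite{PlanV}. The cone of vectors that satisfy the sign constraints of the positive examples is studied in \cite{VemJACM}. Looking for directions of low variance among the positive examples is the idea of \cite{VemPCA}. The capped weights in \eqref{dual} describe the reduced convex hull that is familiar from support vector machines \cite{BB,SVM}. The new step is to use the dual solution as a reweighting that concentrates at the apex. This produces a variance close to zero along every normal without any independence between relevant and irrelevant directions.

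Theorem~\ref{thm:lower} follows the hidden-subspace method of \cite{DKS} and the correlation argument of \cite{FGRVX}. Matching Gaussian moments by reweighting random points appears in \cite{DKPZ}. What we add is a log-concave distribution and a convex set for which both label classes match the Gaussian moments.

Our results have two limitations. The upper bound requires noiseless labels and is exponential in the rank. The lower bound applies only to statistical queries, and it uses the fact that the distribution is unknown to the learner.

\section{Proof}

The tessellation theorem used in \cite{HV} is specific to Gaussian vectors. We replace it with the following distribution-free statement. It combines the VC dimension bound for intersections of halfspaces \cite[Lemma 3.2.3]{BEHW} with the uniform law of large numbers \cite[Theorem 8.3.23]{Ver}. Throughout, $C$ denotes a universal constant, $\|\cdot\|$ is the Euclidean or operator norm, and $P_E$ is the orthogonal projection onto $E$.

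\begin{theorem}[\cite{BEHW,Ver}]\label{thm:vc}
Let $x_1,\dots,x_m$ be independent with law $\pi$ on $\R^n$, and let $B$ be a Borel set. Then, with the supremum taken over all intersections $Q$ of at most $s$ closed halfspaces,
\[
\E\sup_Q\Bigl|\frac1m\#\{i:x_i\in B\cap Q\}-\pi(B\cap Q)\Bigr|\le C\sqrt{\frac{ns\log(2s)}{m}}.
\]
\end{theorem}

We also need standard facts about log-concave measures. Let $x$ be log-concave with mean zero and covariance between $\frac12I$ and $2I$, and let $E$ be a subspace of dimension $n$. Rescaling \cite[Theorem 5.14 and Lemma 5.17]{LV} gives the following.
\begin{itemize}
\item[(F1)] The density of $P_Ex$ is at most $(2^9\sqrt n)^n$.
\item[(F2)] That density is at least $2^{-9n}$ on the centered ball of radius $1/13$. Hence any ball of radius $r$ inside this ball has probability at least $(r/(2^9\sqrt n))^n$, and any half of such a ball has probability at least half of this bound.
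\item[(F3)] $\mathbb{P}(\|P_Ex\|>R\sqrt{2n})\le e^{1-R}$ for $R>1$.
\end{itemize}
Finally, for an isotropic log-concave vector, the empirical second moment matrix $\hat\Sigma$ of $Cd/t^4$ samples satisfies $\E\|\hat\Sigma-I\|\le t$ for $0<t<1$ \cite{SV}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\dim U=\ell\le d$. For a large universal constant $C_0$, set
\[
t=(\eps/\ell)^{C_0},\qquad \eta=t^{2\ell+2},\qquad m=\lceil d/\eta^4\rceil,\qquad D=20(\ell+1),\qquad \zeta=t^{1/5}.
\]
We write $\Lambda$ for any quantity bounded by $(C\ell\log(1/t)/\eps)^C$, with $C$ independent of $C_0$. Only finitely many such quantities occur, so we can choose $C_0$ to make each of them at most $t^{-1/100}$. Each event that we discard below has probability at most $\Lambda t$. Each stage uses fresh examples. The algorithm returns the empty set if a stage cannot be completed within the stated bounds.

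\medskip\noindent\emph{Normalization.}
First, we compute $\hat\Sigma$ from $O(d/t^4)$ examples and apply $\hat\Sigma^{-1/2}$ to all later examples. This preserves log-concavity, the mean, cones and rank. Except with probability $2t$, the new covariance lies between $\frac12I$ and $2I$, so (F1)--(F3) apply.

Next, we estimate $p=\mu(K)$ from $\lceil t^{-2}\rceil$ examples, and return the empty set if the estimate is below $3\eps/4$. By Chebyshev's inequality, either this answer has error at most $\eps$, or we continue and $p\ge\eps/2$. In the latter case, $n$ positive examples can be collected from $2n/(\eps t)$ draws, except with probability $t$.

Let $\W$ be the set of unit vectors $w$ such that $\ip wx\ge0$ for all $x\in K$. Then $\W\subset U$, and $K$ is the intersection of the corresponding halfspaces.

\medskip\noindent\emph{The anchor.}
Let $\bar x=\E[x\mid x\in K]$ and $\rho=2^{-13}\eps$. By Cauchy--Schwarz, $\|\bar x\|\le\sqrt{2/p}\le2/\sqrt\eps$. For $w\in\W$, (F1) shows that $0\le\ip wx\le2^{-10}p$ has probability at most $p/2$. Therefore $\ip w{\bar x}\ge2^{-11}p\ge2\rho$.

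Let $\phi$ be the average of $\lceil d/t^2\rceil$ positive examples. Then $\E\|\phi-\bar x\|^2\le2t^2/p$, so we may assume that $\|\phi-\bar x\|\le\rho$. Thus
\begin{equation}\label{anchor}
\|\phi\|\le3/\sqrt\eps,\qquad\text{and}\qquad \ip w\phi\ge\rho\quad\text{for all }w\in\W.
\end{equation}

\medskip\noindent\emph{The value of the program.}
Draw $x_1,\dots,x_m$. By Theorem~\ref{thm:vc} and Markov's inequality, we may assume that
\begin{equation}\label{tess}
\Bigl|\frac1m\#\{i\in I:x_i\in Q\}-\mu(K\cap Q)\Bigr|\le\frac\eta8
\end{equation}
for every intersection $Q$ of at most $2D$ closed halfspaces.

Consider any feasible point $(w,b,e)$ of \eqref{primal}. Let $Q=\{x:\ip wx\le t\}$ and $E=U+\mathrm{span}(w)$. Membership in $K\cap Q$ depends only on $P_Ex$. By \eqref{anchor}, the ball in $E$ with center $tP_E\phi$ and radius $t\rho$ lies in $K$, and it lies within distance $1/13$ of the origin. Its center is on the boundary of $Q$, because $\ip w\phi=1$. Hence (F2) gives
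\[
\mu(K\cap Q)\ge\tfrac12(t/\Lambda)^{\ell+1}\ge2\eta.
\]
By \eqref{tess}, at least $\eta m$ positive examples satisfy $\ip w{x_i}\le t$. Each of them has $e_i\ge(b-t)_+$, so the objective is at most $b-(b-t)_+\le t$.

The program \eqref{primal} is feasible, since $\phi\ne0$ almost surely. By strong duality, \eqref{dual} has an optimal solution $(q,\tau)$ with $\tau\le t$. The algorithm computes this solution and forms
\[
M=\sum_{i\in I}q_ix_ix_i^T.
\]

\medskip\noindent\emph{Every normal has small variance.}
Let $R=\sqrt{2\ell}\,(1+4\log(1/\eta))\le\Lambda$. By (F3) and Cauchy--Schwarz, $\E\|P_Ux\|^2\mathbf 1\{\|P_Ux\|>R\}\le C\ell\eta^2$. By Markov's inequality, we may assume that the average of this quantity over $x_1,\dots,x_m$ is at most $\eta t$. Then, for all $w\in\W$,
\begin{align}
w^TMw&\le R\sum_{i\in I}q_i|\ip w{x_i}|+\frac1{\eta m}\sum_{i=1}^m\|P_Ux_i\|^2\,\mathbf 1\{\|P_Ux_i\|>R\}\notag\\
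&\le R\sum_{i\in I}q_i\ip w{x_i}+t\notag\\
&=R\tau\ip w\phi+t\notag\\
&\le\Lambda t.\label{thin}
\end{align}
Here the first line uses $w\in U$ and the cap on the weights, the second uses the sign conditions $\ip w{x_i}\ge0$, the third uses dual feasibility, and the last uses $\tau\le t$ and \eqref{anchor}.

\medskip\noindent\emph{Few directions have small variance.}
Let $V$ be the span of the eigenvectors of $M$ whose eigenvalues are at most $\sqrt t$. We claim that $\dim V<D$. Otherwise, take orthonormal $v_1,\dots,v_D\in V$. Then
\[
\sum_{i\in I}q_i\sum_{j=1}^D\ip{v_j}{x_i}^2\le D\sqrt t.
\]
By Markov's inequality, at least half of the weight lies in
\[
Q=\{x:|\ip{v_j}x|\le\sqrt{2D}\,t^{1/4}\text{ for }j=1,\dots,D\}.
\]
Since $q_i\le1/(\eta m)$, the set $Q$ contains at least $\eta m/2$ positive examples. On the other hand, (F1) gives $\mu(Q)\le(\Lambda t^{1/4})^D\le t^{D/5}=\eta^2$. This contradicts \eqref{tess} and proves the claim.

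Since $M$ is positive semidefinite, $w^TMw\ge\sqrt t\,\dist(w,V)^2$. Together with \eqref{thin}, this yields
\begin{equation}\label{subspace}
\dim V<D,\qquad\text{and}\qquad \dist(w,V)\le\zeta\quad\text{for all }w\in\W.
\end{equation}

\medskip\noindent\emph{The hypothesis.}
In orthonormal coordinates on $V$, let $\N$ be the grid of spacing $\zeta/\sqrt D$ in the cube $[-1,1]^{\dim V}$. Then $|\N|\le t^{-D}$. By \eqref{subspace}, each $w\in\W$ is within distance $2\zeta$ of some $v(w)\in\N$. Draw $n=\lceil t^{-D-2}\rceil$ positive examples $z_1,\dots,z_n$, and return
\[
H=\bigcap_{v\in\N}H_v,\qquad\text{where}\quad H_v=\Bigl\{x:\ip vx\ge\min_{j\le n}\ip v{z_j}\Bigr\}.
\]
By exchangeability, a new positive example falls outside a given $H_v$ with probability at most $1/(n+1)$. So $\E\,\mu(K\setminus H)\le t^2$, and we may assume that
\begin{equation}\label{fn}
\mu(K\setminus H)\le t.
\end{equation}

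It remains to bound $\mu(H\setminus K)$, and we may suppose that $K\ne\R^d$. Let $S\subset\W$ be any set of normals that defines $K$, for instance $\W$ itself. Put $H_S=\bigcap_{w\in S}H_{v(w)}$, which contains $H$. We will show that
\begin{equation}\label{fp}
\mu(H_S\setminus K)\le\eps/8.
\end{equation}

Let $E=U+V$ and $R'=\sqrt{2(\ell+D)}\,(1+\log(2n/(\eps t)))\le\Lambda$. By (F3), $\mu(\|P_Ex\|>R')\le pt/n$. We may therefore assume that $\|P_Ez_j\|\le R'$ for all $j$. For $w\in S$, the vector $w-v(w)$ lies in $E$ and has norm at most $2\zeta$. So if $x\in H_S$ and $\|P_Ex\|\le R'$, then
\[
\ip wx\ge\min_j\ip{v(w)}{z_j}-2\zeta R'\ge\min_j\ip w{z_j}-4\zeta R'\ge-4\zeta R'.
\]
Define $G(s)=\mu\{x:\ip wx\ge s\text{ for all }w\in S\}$, and let $s_1=4\zeta R'$. We have shown that
\[
\mu(H_S\setminus K)\le t+G(-s_1)-G(0).
\]
The function $G$ is log-concave by Pr\'ekopa's theorem \cite{Prekopa}. Let $r=\sqrt\eps/100$ and $s_0=r\rho/2$, so that $1/s_0\le\Lambda$. By \eqref{anchor}, every point of the ball in $U$ with center $rP_U\phi$ and radius $s_0$ satisfies $\ip wx\ge s_0$ for all $w\in S$. This ball lies within distance $1/13$ of the origin, so (F2) gives $G(s_0)\ge\Lambda^{-\ell}$. Consequently,
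\[
G(-s_1)-G(0)\le\log\frac{G(-s_1)}{G(0)}\le\frac{s_1}{s_0}\log\frac{G(0)}{G(s_0)}\le\Lambda\zeta,
\]
where the first inequality uses $G\le1$ and the second uses the concavity of $\log G$. Since $t+\Lambda\zeta\le\eps/8$, this proves \eqref{fp}.

By \eqref{fn} and \eqref{fp}, the error of $H$ is at most $\eps$. The total failure probability is at most $\Lambda t\le\eps/2$. The number of examples is $d\,t^{-O(\ell)}$, and the running time is polynomial in this number.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:half}]
Let $S$ consist of the $k$ unit normals, and let $r=\lceil k\log(8/\eps)\rceil$. Draw $O(rD\eps^{-2}\log(1/t))$ further examples. By Hoeffding's inequality and a union bound, except with probability $t$, the empirical and true measures of $H'\setminus K$ differ by at most $\eps/8$ for every intersection $H'$ of at most $r$ of the sets $H_v$.

Now choose $r$ of these sets greedily, each time excluding as many of the remaining negative examples as possible. Let $f_j$ be the empirical measure of the negative examples that remain after $j$ steps. Let $f_*$ be the empirical measure of $H_S\setminus K$, which is at most $\eps/4$ by \eqref{fp}. One of the $k$ sets that define $H_S$ excludes at least $(f_j-f_*)/k$. Hence $f_r\le f_*+(1-1/k)^r\le3\eps/8$, and the resulting intersection $H'$ satisfies $\mu(H'\setminus K)\le\eps/2$. Because $H'\supset H$, \eqref{fn} also gives $\mu(K\setminus H')\le t$.
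\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sublinear}]
Let $R=2\ell/\eps$, and append to each $x_i$ an independent $z_i$ that is uniform on $[-R,R]$. The pair is log-concave with mean zero. The set $\{(x,z):z\ge f(x)\}$ is a closed convex cone of rank at most $\ell+1$, and we can compute its labels. Apply Theorem~\ref{thm:main} with error $\eps/(4R)$, and let $\hat f(x)$ be $R$ minus the length of the interval $\{z\in[-R,R]:(x,z)\in H\}$. If $f_R$ denotes the truncation of $f$ to $[-R,R]$, then $\E|\hat f-f_R|\le2R\cdot\eps/(4R)=\eps/2$. Moreover, $\E|f-f_R|\le\E f^2/R\le\ell/R=\eps/2$.
\end{proof}

We turn to the lower bound. Let $\gamma_n$ be the standard Gaussian measure on $\R^n$. The hard instance is a nearly Gaussian measure on a convex body with many spikes, and the negative examples are the tips of the spikes.

\begin{lemma}\label{lem:hard}
For every integer $r\ge2$ there are $n$, a log-concave probability measure $\nu$ on $\R^n$ with $d\nu/d\gamma_n\le2$, and an intersection $K_0$ of finitely many affine halfspaces, with the following properties. The number $\delta=\nu(K_0^c)$ lies in $(0,1/2]$. Both $\nu(\,\cdot\mid K_0)$ and $\nu(\,\cdot\mid K_0^c)$ have the same moments as $\gamma_n$ up to degree $r$.
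\end{lemma}

\begin{proof}
We take $n$ large in terms of $r$. Let $h:\R^n\to\R^N$ list the orthonormal Hermite polynomials of degrees $1$ through $r$, so that $N\le(n+1)^r$. By hypercontractivity \cite{OD}, every polynomial $f$ of degree at most $r$ satisfies $\E f^4\le9^r(\E f^2)^2$ under $\gamma_n$. Let $f=\ip\theta h$ with $\|\theta\|=1$. H\"older's inequality gives $\E|f|\ge3^{-r}$. Since $\E f=0$, it follows that $\gamma_n(f>0)\ge(\E f_+)^2\ge9^{-r}/4$.

Draw $k=\lceil C\,81^rN\rceil$ independent Gaussian points $p_i$, and let $u_i=p_i/\|p_i\|$. We apply Theorem~\ref{thm:vc} to the vectors $h(p_i)$. With probability at least $3/4$, every $\theta\neq0$ has $\ip\theta{h(p_i)}>0$ for some $i$. This means that
\begin{equation}\label{interior}
0\in\operatorname{int}\operatorname{conv}\{h(p_1),\dots,h(p_k)\}.
\end{equation}
Since $k$ is polynomial in $n$, with probability at least $3/4$ we also have $\frac34\sqrt n\le\|p_i\|\le2\sqrt n$ and $\ip{u_i}{p_j}\le\frac12\sqrt n$ for all $i\ne j$. Fix points with all of these properties, and set
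\[
B_0=\{x:\|x\|\le2\sqrt n,\ \ip{u_i}x\le\tfrac12\sqrt n\text{ for all }i\},\qquad B=\operatorname{conv}(B_0\cup\{p_1,\dots,p_k\}).
\]
Then $\gamma_n(B^c)\le e^{-n/10}$, and $p_i$ is the unique maximizer of $\ip{u_i}{\cdot}$ on $B$.

Let $\tilde h=(1,h)$ and $\Gamma=\int_B\tilde h\tilde h^Td\gamma_n$. By Cauchy--Schwarz and hypercontractivity, $\|\Gamma-I\|\le3^re^{-n/20}$. Define a polynomial $g$ by $1+g=\ip{\Gamma^{-1}(1,0,\dots,0)^T}{\tilde h}$, and let $d\nu=(1+g)\mathbf 1_B\,d\gamma_n$. By construction, $\int d\nu=1$ and $\int h\,d\nu=0$. On $B$, the polynomial $g$ and its first two derivatives are bounded by $n^{O(r)}e^{-n/20}$. So, for large $n$, we have $0<1+g\le2$ and $\nabla^2\log(1+g)\preceq I$ on $B$. Thus $\nu$ is a log-concave probability measure.

Consider the tips $T_i(s)=\{x\in B:\ip{u_i}x>\|p_i\|-s\}$. They shrink to $p_i$ as $s\downarrow0$. Their measure is continuous in $s$ and positive for $s>0$. Hence, for small $\delta$ and any probability vector $\alpha\in\R^k$, we can choose disjoint tips $T_i=T_i(s_i)$ with $\nu(T_i)=\delta\alpha_i$. The map
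\[
F(\alpha)=\frac1\delta\sum_i\int_{T_i}h\,d\nu
\]
is continuous, and it converges uniformly to $\sum_i\alpha_ih(p_i)$ as $\delta\to0$. By \eqref{interior}, there is an affine map $y\mapsto\alpha(y)$, from a small closed ball around $0\in\R^N$ to the probability vectors, such that $\sum_i\alpha_i(y)h(p_i)=y$. For small $\delta$, the map $y\mapsto y-F(\alpha(y))$ sends this ball into itself. Brouwer's theorem then gives an $\alpha$ with $F(\alpha)=0$.

For the corresponding $s_i$, let $K_0=\{x:\ip{u_i}x\le\|p_i\|-s_i\text{ for all }i\}$. Then $\nu(K_0^c)=\delta$ and $\int_{K_0^c}h\,d\nu=0$. Since $\int h\,d\nu=0$, the integral over $K_0$ vanishes as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Apply Lemma~\ref{lem:hard} with $r=8A$, and let $\eps=\delta/2$. For a $d\times n$ matrix $W$ with orthonormal columns, let $x$ have density $(d\nu/d\gamma_n)(W^Tx)$ with respect to $\gamma_d$. This distribution is log-concave and isotropic. Let $y=\mathbf 1\{W^Tx\in K_0\}$, and let $P_W$ be the law of $(x,y)$. Let $P_0$ be the law under which $x\sim\gamma_d$ and, independently, $y=0$ with probability $\delta$.

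We can write $dP_W/dP_0=1+F_W$, where $F_W(x,y)=f_y(W^Tx)$. By the lemma, $f_0$ and $f_1$ are bounded, and their Hermite expansions start at degree $r+1$. Inner products and norms of the functions $F_W$ will be taken in $L^2(P_0)$. The number $\beta=\|F_W\|^2$ depends only on $A$. In bases of singular vectors of $W^TW'$, the coordinates of $W^Tx$ and $W'^Tx$ form independent pairs, whose correlations are the singular values. Expanding in Hermite polynomials in these bases gives
\[
|\ip{F_W}{F_{W'}}|\le\beta\,\|W^TW'\|^{r+1}.
\]
For independent uniformly random $W$ and $W'$, we have $\|W^TW'\|>d^{-1/4}$ with probability at most $2n^2\exp(-\sqrt d/(2n^2))$. So, for large $d$, there is a family of $J\ge\exp(d^{2/5})$ matrices that satisfy $\|W^TW'\|\le d^{-1/4}$ pairwise.

Fix a query $\psi$. Let $\mathcal S$ be the set of members of the family for which $\E_{P_W}\psi-\E_{P_0}\psi=\ip\psi{F_W}>d^{-A}$. Then
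\[
|\mathcal S|^2d^{-2A}\le\Bigl\|\sum_{W\in\mathcal S}F_W\Bigr\|^2\le\beta|\mathcal S|+\beta|\mathcal S|^2d^{-2A-1/4}.
\]
For large $d$, this gives $|\mathcal S|\le2\beta d^{2A}$. Applying the same bound to $-\psi$, we see that $\E_{P_0}\psi$ is a valid answer to $\psi$ for all but $4\beta d^{2A}$ members of the family.

Let the oracle return $\E_{P_0}\psi$ whenever this answer is valid, and the exact value otherwise. Fix the random seed of the algorithm, and let $H$ be its output when all answers are computed from $P_0$. Under $P_0$, every hypothesis has error at least $\delta$. We treat the error of $H$ as one more query. Then, for all but $4\beta d^{2A}(\exp(d^{1/3})+1)=o(J)$ members of the family, the algorithm outputs $H$ and has error at least $\delta-d^{-A}>\eps$. Averaging over the seed produces a single $W$ on which the algorithm fails with probability at least $1/2$.
\end{proof}

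\end{document}
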